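# A short proof of the Azar–Vardi theorem on online TSP with time windows and service time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azar and Vardi showed that the optimal competitive ratio for online TSP with time windows and unit service time is $1+\Theta(\sqrt{T/L})$ in each metric space separately. Here $T$ is the length of a shortest tour and $L\ge 9T$ is the minimum window length. We give a short, self-contained proof. The lower bound uses inputs with only two release times and one telescoping sum, with no embedding and no case analysis. The upper bound is a single busy-interval argument. We also determine the order of the optimal ratio for metrics with very short distances, where the original statement needs a correction.

## 1. Introduction

### The problem

Let $(V,w)$ be a metric space with $n\ge2$ points, diameter $\Delta$ and shortest tour length $T$. A unit-speed server starts at a point $o$ at time $0$. A request consists of a point and a window $[r,d]$ with integer endpoints, and is revealed at time $r$. Serving it takes one uninterrupted time unit at its point, inside its window. Requests are served one at a time, and the goal is to serve as many as possible.

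All windows have length at least $L$, a known positive integer called the *laxity*. Put $\delta=T/L$. The competitive ratio of an online algorithm is $\sup_\sigma \mathrm{OPT}(\sigma)/\mathbb E[\mathrm{ALG}(\sigma)]$.

### Previous results

Azar, Feige, Gamzu, Moscibroda and Raghavendra [1] treated the uniform metric. They proved an upper bound of $1+O(\sqrt\delta)$ and a lower bound of $1+\Omega(\delta)$.

The main theorem of Azar and Vardi [3, Theorems 4.4 and 5.2] closes this gap in every metric space:

- For $\delta\le1/9$, the optimal ratio is $1+\Theta(\sqrt\delta)$, for both deterministic and randomized algorithms.
- For $\delta>1/9$, it is at least $1.002$.

An earlier version, with essentially the same proof, is [2]. We know of no other proof.

Their lower bound has three stages. First, they embed the metric into a star, using an auxiliary version of Prim's algorithm. Second, they analyse an adversary on stars that runs two request streams and has three termination cases, chosen according to the probabilities of certain events. Third, they revisit the three cases for general metrics. Their upper bound uses the optimality of earliest-deadline-first scheduling and a perturbation theorem from [1].

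### The theorem

**Theorem 1.** *In every finite metric space with $n\ge2$ points, the following hold.*

*(a) Every randomized online algorithm has competitive ratio at least $1+\frac1{30k}$, where*
$$k=\left\lceil\max\{16,\ \delta^{-1/2},\ 8n/T\}\right\rceil .$$

*(b) If $\delta\le1/9$ and $TL\ge1$, a deterministic online algorithm achieves $\mathrm{ALG}\ge(1-3\sqrt\delta)\,\mathrm{OPT}$ and has competitive ratio at most $1+45\sqrt\delta$.*

Suppose that distinct points are at distance at least $1$, as they are when time is slotted. Then $T\ge n$, so the term $8n/T$ and the condition $TL\ge1$ disappear. Part (a) gives $1+\sqrt\delta/160$ for $\delta\le1/9$, and $1+1/480>1.002$ for $\delta>1/9$. Together with (b), this is the Azar–Vardi theorem.

Some such normalization is tacit in [3], whose adversary distributes at most $\sqrt{TL}$ requests over $n-1$ points without rounding. Section 4 shows that both halves of the statement $1+\Theta(\sqrt\delta)$ are false without one. It also derives the correct statement for arbitrary real distances.

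### What is new

The main contribution is the lower-bound construction. We release all batches of requests *at the start*, with staggered deadlines. Travelling, idling and serving the wrong batch then all increase the same quantity, the backlog, and one later burst turns backlog into loss. The resulting inequality is linear and holds for every run, so randomized algorithms need no extra work. Batch multiplicities are read directly from an optimal tour, so no star is needed.

The use of a burst, and of batches with multiplicities proportional to edge lengths, comes from [2, 3]. Our algorithm is a small variant of the phase algorithms of [1, 3]. We analyse it by the classical busy-interval method, which replaces both the perturbation theorem and the optimality of earliest-deadline-first.

Sections 2 and 3 contain the entire proof of Theorem 1. Section 5 gives short proofs of the remaining results of [3].

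**Conventions.** In [3], release times are positive and a service may begin at its deadline. The first difference is a shift of time. The second amounts to adding $1$ to every deadline. This preserves our upper bounds. It also preserves the lower bounds of Sections 2 and 4, whose windows have length at least $L+1$.

## 2. The lower bound

Fix an optimal tour, and let $v^+$ be the successor of $v$ on it. A *batch* consists of $\lceil k\,w(v,v^+)\rceil$ requests at each point $v$. Its size $F$ satisfies $kT\le F\le kT+n$.

**Lemma 2.** *If a server completes all but $m$ requests of a batch during some time interval, then the distance $\ell$ it travels in that interval is at least $T/2-m/k$.*

*Proof.* Let $S$ be the set of points where these completions occur. Then $\sum_{v\notin S}w(v,v^+)\le m/k$. If $S$ is empty, the claim is trivial.

Otherwise, take the server's walk through $S$ and add the edge $vv^+$ for each $v\notin S$. This graph is connected and spans $V$, because following successors from any point leads to $S$. Doubling its edges and shortcutting an Euler circuit gives a tour. Hence $T\le2(\ell+m/k)$. ∎

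### Proof of Theorem 1(a)

Let $\tau=\lceil T\rceil$. Since $k\ge16$ and $kT\ge8n\ge16$, both $n$ and $\tau\le T+1$ are at most $kT/8$. For $0\le i\le k$, set
$$t_i=iF+\tau,\qquad d_i=(k+i)(F+\tau).$$

**The inputs.** For $1\le i\le k$, define $\sigma_i$ as follows.

- At time $0$, release $k$ batches. Batch $j$ has deadline $d_j$.
- At time $t_i$, release a *burst* of $d_i-t_i$ requests at $o$, all with deadline $d_i$.

Every window is longer than $kF\ge k^2T\ge L$.

**The optimum serves everything.** It serves batches $1,\dots,i$ together in one tour, returning to $o$ by time $t_i\le d_1$. It serves the burst during $[t_i,d_i]$. It then serves each batch $j>i$ in its own tour during $[d_{j-1},d_j]$. In particular,
$$\mathrm{OPT}(\sigma_i)=|\sigma_i|\le d_k=2k(F+\tau)\le\tfrac52k^2T. \tag{1}$$

**Backlog becomes loss.** Fix the random bits of the online algorithm, and run it on the $k$ batches with no burst. Let $b_i$ be the number of requests from batches $1,\dots,i$ that are not completed by time $t_i$. Thus $b_0=0$.

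On $\sigma_i$, the algorithm behaves identically up to time $t_i$. It then has $b_i+d_i-t_i$ uncompleted requests with deadline at most $d_i$. At most $d_i-t_i$ completions fit in $(t_i,d_i]$, so
$$\mathrm{ALG}(\sigma_i)\le\mathrm{OPT}(\sigma_i)-b_i. \tag{2}$$

**Some backlog is large.** In the run with no burst, let $\ell_i$ be the distance travelled by time $t_i$. Let $e_i$ be the number of requests from batches $j>i$ completed by then. Accounting for the time spent gives $(iF-b_i)+e_i+\ell_i\le t_i$, that is,
$$e_i+\ell_i\le b_i+\tau\qquad(0\le i\le k). \tag{3}$$

All but at most $b_i+e_{i-1}$ requests of batch $i$ are completed during $(t_{i-1},t_i]$. By Lemma 2 and (3),
$$\ell_i-\ell_{i-1}\ \ge\ \frac T2-\frac{b_i+b_{i-1}+\tau}{k}.$$
Sum over $i=1,\dots,k$, and use $\ell_k\le b_k+\tau$ from (3):
$$b_k+\frac2k\sum_{i=1}^k b_i\ \ge\ \frac{kT}2-2\tau\ \ge\ \frac{kT}4 .$$

This holds for every choice of random bits, and the coefficients on the left sum to $3$. Hence $\mathbb E[b_i]\ge kT/12$ for some $i$. By (1) and (2),
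$$\mathbb E[\mathrm{ALG}(\sigma_i)]\le\Big(1-\frac1{30k}\Big)\mathrm{OPT}(\sigma_i).\qquad∎$$

## 3. The upper bound

Given $P\le L/2$, call $[jP,(j+1)P]$ *phase $j$*, for $j=0,1,\dots$. For a request $q$, let $W(q)$ be the set of phases contained in its window. This is a nonempty interval of integers. The window of $q$ is covered by $W(q)$ together with one more phase on each side. Call a request *missed* if the online algorithm never serves it.

**Lemma 3.** *Let $K\ge1$ be an integer. Suppose that, from any starting point, any $K$ or fewer points can be visited by a walk of length at most $R$. If $P=K+R<L/2$, then a deterministic online algorithm achieves $\mathrm{ALG}\ge\gamma\,\mathrm{OPT}$, where*
$$\gamma=\frac KP\Big(1-\frac{2P}L\Big)\ \ge\ 1-\frac RK-\frac{2K}L .$$

*Proof.* At the start of phase $j$, consider the unserved requests $q$ with $j\in W(q)$. Choose the $K$ with smallest $\max W(q)$, or all of them if there are fewer. Serve them during the phase, which is possible because $P=K+R$.

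Let $q$ be a missed request, and put $z=\max W(q)$. Let $J_q=\{y,\dots,z\}$ be the longest interval of phases ending at $z$ in each of which the algorithm serves $K$ requests $p$ with $\max W(p)\le z$. Since $q$ was passed over in every phase of $W(q)$, we have $W(q)\subseteq J_q$.

Every request $p$ served during $J_q$ also has $W(p)\subseteq J_q$. Otherwise $y-1\in W(p)$, so $p$ was passed over in phase $y-1$, and that phase would extend $J_q$.

Let $U$ be the union of the $J_q$ over all missed $q$. The algorithm serves every request $p$ with $W(p)\not\subseteq U$. For every other request, $W(p)$ lies in one maximal interval $I$ of $U$. It therefore suffices to compare the two servers on the requests with $W(p)\subseteq I$, for each such $I$.

Let $m=|I|$. The algorithm serves $mK$ of these requests. Their windows all lie in one time interval of length $(m+2)P$, so the optimum serves at most $(m+2)P$ of them. That interval contains a window, so $(m+2)P\ge L$. Hence
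$$\frac{mK}{(m+2)P}=\frac KP\Big(1-\frac2{m+2}\Big)\ge\gamma.\qquad∎$$

### Proof of Theorem 1(b)

Take $R=T$ and $K=\lfloor\sqrt{TL}\rfloor=a\sqrt{TL}$, where $\frac12\le a\le1$. Then $P\le L/3+L/9=4L/9$, and Lemma 3 gives
$$1-\gamma\le(1/a+2a)\sqrt\delta\le3\sqrt\delta .$$
Also $R/K\le2\sqrt\delta\le2/3$, so $\gamma\ge\frac35\cdot\frac19=\frac1{15}$. Therefore $1/\gamma=1+(1-\gamma)/\gamma\le1+45\sqrt\delta$. ∎

This completes the proof of the main theorem.

## 4. Arbitrarily short distances

The same two arguments give matching bounds with no normalization of the metric.

**Corollary 4.** *Let $\delta\le1/9$ and $L\ge3$. Let $K$ be the largest positive integer such that some set of at most $K$ points has shortest tour length at least $K^2/L$. Put $K=1$ if there is no such integer. Then the optimal competitive ratio, deterministic or randomized, is $1+\Theta(K/L)$, with absolute constants.*

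*Proof.* The shortest tour of a subset has length at most $T$, so $K\le L/3$.

*Upper bound.* By the maximality of $K$, every set of at most $K+1$ points has a tour of length at most $R=\min\{T,4K^2/L\}$. Here $K+R\le4L/9$ and $R/K\le4/3$. Lemma 3 gives $\gamma\ge\max\{1-6K/L,\ 1/21\}$, so $1/\gamma\le1+126K/L$.

*Lower bound for $K\ge2$.* Apply Section 2 to the set witnessing $K$, delaying the input until the optimum can reach that set. The proof does not use the online server's initial position, and additional points provide no shortcuts. For this set $k\le\lceil8L/K\rceil$, which gives the bound.

*Lower bound for $K=1$.* Choose one of two fixed points uniformly at random. At an integer time $t\ge\Delta$, release $L+1$ requests there, with window $[t,t+L+1]$. The optimum serves them all. With probability at least $1/2$, the online server is elsewhere at time $t$ and loses at least one. ∎

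If $n\le\sqrt{TL}$, then $K=\lfloor\sqrt{TL}\rfloor$ and we recover $1+\Theta(\sqrt\delta)$. In general that formula can fail in either direction. Both of the following spaces have $K=1$, and hence optimal ratio $1+\Theta(1/L)$:

- $L^2/9$ points at mutual distance $1/L$, where $L$ is a large multiple of $3$. Here $\sqrt\delta=1/3$.
- Two points at distance $L^{-3}$. Here $\sqrt\delta=\Theta(L^{-2})$.

## 5. The remaining results of Azar and Vardi

### The diameter threshold

Azar and Vardi also ask when the competitive ratio is bounded. They show that it is unbounded for $L<\Delta/2$. They give an $O(1)$ analysis for $L>9\Delta$, and state that it extends to $L>(2+\varepsilon)\Delta$. Part (a) below is their argument. Part (b) avoids the perturbation theorem and gives ratio at most $8+12/\varepsilon$ for $L>(2+\varepsilon)\Delta$. We make no claim about its running time.

**Proposition 5.**

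*(a) If $L<\Delta/2$, no deterministic algorithm has a finite competitive ratio.*

*(b) If $L>2\Delta$ and $L\ge2$, some deterministic algorithm has ratio at most $2+6L/(L-2\Delta)$.*

Under the deadline convention of [3], all windows have effective length at least $2$, so the condition $L\ge2$ is no restriction.

*Proof.* (a) Fix two points at distance $\Delta$. At an integer time $t\ge\Delta$, release one request with window $[t,t+L]$ at whichever point is farther from the online server. Only the optimum can reach it in time.

(b) Suppose first that $L\ge2\Delta+2$. Use phases of length $P=L/2$. In phase $j$, follow a schedule that serves as many unserved requests $q$ with $j\in W(q)$ as possible and ends at a point of $V$. Let $a_j$ be the number served.

Assign each missed request $q$ that the optimum serves to the phase of $W(q)$ nearest to its start time in the optimum. The start times assigned to phase $j$ lie in an interval of length $3P$. Cut this interval into $\lceil3P/h\rceil$ half-open pieces of length at most
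$$h=\max\{1,\ P-\Delta-1\}\ge(P-\Delta)/2 .$$

The services begun in one piece, together with the travel between them, take at most $P-\Delta$ time. (If $h=1$, there is at most one such service.) In phase $j$, the algorithm could have travelled to the first assigned request of the piece and copied the optimum from there. Each piece therefore holds at most $a_j$ requests assigned to $j$. Summing over $j$ gives $\mathrm{OPT}\le(1+\lceil3P/h\rceil)\,\mathrm{ALG}$, which implies the bound.

Now suppose that $2\Delta<L<2\Delta+2$. Whenever the server is free at time $t$ and some released, unserved request has deadline at least $t+L$, go and serve one such request. This trip takes at most $\Delta+1\le L$ time.

If a missed request has window $[r,d]$, the server is busy throughout $[r,d-L]$. If the optimum starts that request at time $s$, then $\max\{r,s-L\}$ lies in $[r,d-L]$, so some trip starts in $(s-2L,s]$. Charge the request to that trip. Each trip receives at most $2L$ charges, so the ratio is at most $1+2L\le1+4L/(L-2\Delta)$. ∎

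### The star embedding

We did not need the embedding theorem [3, Theorem 3.1], but it also has a short proof. Root a minimum spanning tree at $v_0$. Let $c(v)$ be the length of the parent edge of $v$, with $c(v_0)=0$. These are the edge lengths of the star, and they sum to the weight of the tree.

Any tree $H$ containing $v_0$ becomes a connected spanning graph when we add the parent edges of the points outside $H$. Hence
$$w(H)+\sum_{v\notin H}c(v)\ \ge\ \sum_{v\in V}c(v).$$
So $w(H)\ge\sum_{v\in H}c(v)$, which is the required Steiner-tree inequality.

This is the familiar argument that Bird's cost allocation lies in the core of a spanning tree game [4, 5]. Lemma 2 applies the same idea to a tour.
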